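\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pd}{\mathcal{P}_2(\R^n)}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Fisher information along displacement interpolations]{About the Fisher information along displacement interpolations and the small noise expansion of the entropic cost}
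\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Fisher information $I$ along a displacement interpolation in $\R^n$ is controlled by its values at the endpoints:
\[
\sqrt{I(\mu_t)}\le 10\Big(\frac{\sqrt{I(\mu_0)}}{1-t}+\frac{\sqrt{I(\mu_1)}}{t}\Big).
\]
No convexity is assumed, the optimal map may be discontinuous, and the constant does not depend on the dimension. The proof rests on an exact formula for the correlation of the scores at two different times.

It follows that for all marginals with finite Fisher information, the entropic cost with noise $\eps$ agrees with its first order expansion up to $O(\eps^{3/2})$, and this exponent is optimal. For smooth positive densities with polynomially growing scores and finite moments, we prove the expansion at order $\eps^2$ with no hypothesis on the optimal map, and we compute its coefficient.
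\end{abstract}

\maketitle

\noindent{\sc Résumé.} Nous majorons l'information de Fisher le long d'une interpolation de McCann par ses valeurs aux extrémités, sans hypothèse de convexité et avec une constante indépendante de la dimension. Nous en déduisons la taille optimale du reste dans le développement du coût entropique à petit bruit, puis le terme d'ordre deux de ce développement pour des marginales régulières.

\section{Introduction}

This article concerns the regularity of displacement interpolations, and what it says about the gap between the Schrödinger problem and optimal transport. We first recall the two problems and the formula that links them.

\subsection*{The Wasserstein cost and the displacement interpolation}
Let $\mu_0,\mu_1$ belong to the set $\Pd$ of probability measures with a second moment, with $\mu_0$ absolutely continuous. The quadratic cost $W_2^2(\mu_0,\mu_1)$ is attained by a unique map, the gradient of a convex function $\varphi$. The only geodesic from $\mu_0$ to $\mu_1$ is the displacement interpolation
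\[
\mu_t=(X_t)_\#\mu_0,\qquad X_t(x)=(1-t)x+t\nabla\varphi(x),\qquad 0\le t\le1,
\]
see \cite{AGS,Vil}. The entropy and the Fisher information of a probability measure $\mu$ with density $\rho$ are
\[
H(\mu)=\int\rho\log\rho\,dx,\qquad I(\mu)=4\int|\nabla\sqrt\rho|^2\,dx=\int|\nabla\log\rho|^2\,d\mu,
\]
with $I(\mu)=\infty$ unless $\sqrt\rho\in H^1(\R^n)$. The field $\nabla\log\rho$ is called the score of $\mu$.

\subsection*{The entropic cost $\A^\eps$ and its remainder}
For $\eps>0$ set $R^\eps_{01}(dxdy)=(2\pi\eps)^{-n/2}e^{-|x-y|^2/2\eps}dxdy$ and
\[
\A^\eps(\mu_0,\mu_1)=\eps\inf_\pi H(\pi|R^\eps_{01}),
\]
where $H(\cdot|\cdot)$ is the relative entropy and $\pi$ ranges over the couplings of $\mu_0$ and $\mu_1$. For marginals in $\Pd$ with finite entropy, the Benamou--Brenier formula of Gentil, Léonard and Ripani \cite[Section~5]{GLR}, see also \cite{CGP}, reads
\begin{equation}\label{eq-bb}
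\A^\eps(\mu_0,\mu_1)=\frac\eps2\big[H(\mu_0)+H(\mu_1)\big]+\inf_{(\nu,v)}\int_0^1\Big(\frac12\int|v_t|^2d\nu_t+\frac{\eps^2}8I(\nu_t)\Big)dt.
\end{equation}
Here $\partial_t\nu+\nabla\cdot(\nu v)=0$ in the weak sense, $\nu_0=\mu_0$ and $\nu_1=\mu_1$. The infimum is attained by the entropic interpolation $(\mu^\eps_t)$. Define the remainder
\[
\D^\eps(\mu_0,\mu_1)=\A^\eps(\mu_0,\mu_1)-\frac12W_2^2(\mu_0,\mu_1)-\frac\eps2\big[H(\mu_0)+H(\mu_1)\big].
\]
The kinetic term in \eqref{eq-bb} is at least $W_2^2/2$, with equality for the displacement interpolation. Hence
\begin{equation}\label{eq-basic}
0\le\D^\eps(\mu_0,\mu_1)\le\frac{\eps^2}8\,\J,\qquad \J:=\int_0^1I(\mu_t)\,dt.
\end{equation}
To use this bound, one needs to know something about $I(\mu_t)$. This is a difficulty, since $I(\mu_t)$ involves third derivatives of $\varphi$, while $\varphi$ need not be of class $C^1$ even when both densities are smooth.

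\subsection*{Aim of the paper}
We obtain estimates whose hypotheses bear on the marginals only. Write $F=\sqrt{I(\mu_0)}+\sqrt{I(\mu_1)}$ and $W=W_2(\mu_0,\mu_1)$. There are three main results.

\subsubsection*{Fisher information along the interpolation}
For all marginals in $\Pd$ with finite Fisher information and all $0<t<1$,
\begin{equation}\label{eq-main}
\sqrt{I(\mu_t)}\le 10\Big(\frac{\sqrt{I(\mu_0)}}{1-t}+\frac{\sqrt{I(\mu_1)}}{t}\Big).
\end{equation}
In particular $\mu_t$ has a density with square root in $H^1$, whatever the singularities of $\nabla\varphi$.

\subsubsection*{Size of the remainder}
For the same marginals and all $\eps>0$,
\begin{equation}\label{eq-rate}
\D^\eps(\mu_0,\mu_1)\le13\,W^{1/2}(\eps F)^{3/2}+300\,(\eps F)^2.
\end{equation}
Neither the order $1/t$ in \eqref{eq-main} nor the exponent $3/2$ in \eqref{eq-rate} can be improved.

\subsubsection*{Second order expansion}
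Suppose that $\mu_i=e^{-V_i}dx$ has finite moments of all orders, with $V_i$ smooth and $\nabla V_i$ of polynomial growth. Then $\J$ is finite, $\D^\eps=\eps^2\J/8+o(\eps^2)$, and
\begin{equation}\label{eq-J}
\J=\int\nabla V_0\cdot\nabla V_1(\nabla\varphi)\,d\mu_0+\frac13\int|D^3\varphi|^2_\varphi\,d\mu_0,
\end{equation}
where $|\cdot|_\varphi$ is the norm in the Riemannian metric $D^2\varphi$. This applies for instance to any two finite mixtures of nondegenerate Gaussian measures.

\subsection*{Organization of the paper}
Section~\ref{sec-setting} fixes the setting and provides a periodic approximation. Section~\ref{sec-identity} contains the two-time identity from which everything follows. The three results are proved in Sections~\ref{sec-fisher}, \ref{sec-rate} and~\ref{sec-second}. Section~\ref{sec-examples} gives examples, including the one that shows optimality.

\subsection*{Literature}
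The first order term of $\A^\eps$ was identified in \cite{ADPZ,DLR,EMR,Pal}; see \cite{NPPT} for a recent extension to nondegenerate costs, and \cite{CPT,MS} for bounds at that order under weak hypotheses.

The closest works are those of Conforti and Tamanini \cite{CT} and of Chizat, Roussillon, Léger, Vialard and Peyré \cite{CRLVP}. They prove the expansion $\D^\eps\sim\eps^2\J/8$ \emph{assuming} that $\J$ is finite. The general sufficient condition given in \cite{CRLVP} asks that $D^2\varphi$ be Lipschitz and bounded above and below. The passage from $\J<\infty$ to the expansion is theirs, and we repeat the short argument for completeness. The finiteness of $\J$ and formula \eqref{eq-J} are our contribution. Recent uniform estimates on the entropic potentials \cite{GK} also start from a regularity hypothesis on the optimal map.

In dimension one, \eqref{eq-main} is elementary because the map is explicit. Even there the Fisher information is not displacement convex \cite{CS}. In higher dimension we know of no earlier bound on $I(\mu_t)$ in terms of $I(\mu_0)$ and $I(\mu_1)$ for general marginals. The quantity $|D^3\varphi|^2_\varphi$ goes back to Calabi \cite{Cal}. Kolesnikov \cite{Kol} found an integral identity relating $I(\mu_0)$ to third derivatives of $\varphi$. It contains the term $\int\tr(D^2\varphi\,D^2V_1\,D^2\varphi)\,d\mu_0$, which has a sign when $\mu_1$ is log-concave. Our identity is in the same spirit, but it contains no second derivative of the densities, and this is why convexity is not needed. Finally, the regularization of a geodesic by the heat flow, used in Section~\ref{sec-rate}, comes from \cite{EMR,BM}.

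\section{The setting}\label{sec-setting}

\subsection*{Notation and standard facts}
Let $\gamma_h$ be the centered Gaussian measure with covariance $h\,\Id$. The following properties are classical, see \cite{AGS,Vil}. First,
\begin{equation}\label{eq-dual}
I(\mu)=\sup\Big\{\int(2\nabla\cdot\xi-|\xi|^2)\,d\mu;\ \xi\in C_c^\infty(\R^n;\R^n)\Big\}.
\end{equation}
So $I$ is weakly lower semicontinuous and decreases under convolution. Next, if $\mu,\nu\in\Pd$ and $I(\mu)<\infty$, then $H(\mu)$ is finite, and the HWI inequality and de Bruijn's identity give
\begin{equation}\label{eq-hwi}
H(\mu)-H(\nu)\le W_2(\mu,\nu)\sqrt{I(\mu)},\qquad H(\mu)-H(\mu*\gamma_h)\le\frac h2I(\mu).
\end{equation}
Last, if $\mu_i^k\to\mu_i$ in $W_2$ for $i=0,1$ and $\mu_0$ is absolutely continuous, then the optimal couplings converge weakly \cite[Thm.\,5.20]{Vil}. Therefore $\mu^k_t\to\mu_t$ weakly for each $t$.

\subsection*{Regular measures and smooth transports}

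\begin{definition}[Regular measure]
A probability measure $\mu=e^{-V}dx$ is \emph{regular} if $V\in C^\infty(\R^n)$, if $|\nabla V(x)|\le M(1+|x|)^m$ for some $M,m\ge0$, and if all the moments of $\mu$ are finite.
\end{definition}

The density of a regular measure decays faster than any power of $|x|$. Indeed, it varies by a bounded factor on the ball $B(x,(2+|x|)^{-m})$, whose mass decays faster than any power.

\begin{definition}[Smooth transport]
A \emph{smooth transport} consists of a smooth positive function $\rho_0$ and a smooth function $\varphi$ on $\R^n$ such that $D^2\varphi>0$ and $\nabla\varphi$ is a diffeomorphism of $\R^n$. It is \emph{periodic} if $\rho_0$ and $\varphi-|x|^2/2$ are periodic with respect to a common lattice.
\end{definition}

For a smooth transport, each $X_t$ is a diffeomorphism, and we write $\rho_t$ for the density of $(X_t)_\#(\rho_0\,dx)$. We use two consequences of Caffarelli's regularity theory \cite{Caf}.
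\begin{enumerate}[(R1)]
\item Let $\rho_0,\rho_1$ be smooth, positive and periodic, with equal means. There is a convex $\varphi$, unique up to a constant, such that $\varphi-|x|^2/2$ is periodic and $\nabla\varphi$ sends $\rho_0$ to $\rho_1$. It defines a periodic smooth transport \cite{CE}.
\item The optimal map between two smooth positive probability densities on $\R^n$ defines a smooth transport \cite{CF}.
\end{enumerate}

The next lemma lets us integrate by parts without boundary terms. The reflection argument is known, see for instance \cite{Jha}.

\begin{lemma}[Periodic approximation]\label{lem-approx}
Let $\mu_0,\mu_1$ be regular. For each integer $L\ge2$ there is a periodic smooth transport $(\rho_0^L,\varphi^L)$ with the following properties, where $K_L=[-L,L]^n$.
\begin{enumerate}[(a)]
\item The functions $\rho^L_t$ and $\varphi^L-|x|^2/2$ are invariant under the reflections in the faces of $K_L$. Each $X_t$ maps $K_L$ onto itself, and $\mu^L_t:=\rho^L_t1_{K_L}dx$ is a probability measure.
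\item For $i=0,1$ and every $p$, we have $|\nabla\log\rho_i^L|\le M(1+|x|)^m$ and $\rho^L_i\le C_p(1+|x|)^{-p}$ on $K_L$, with constants independent of $L$.
\item Set $I^L(t)=\int|\nabla\log\rho_t^L|^2d\mu_t^L$. Then $I^L(i)\to I(\mu_i)$ for $i=0,1$, and $I(\mu_t)\le\liminf_LI^L(t)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth odd function $\vartheta$ with $0\le\vartheta'\le1$, equal to the identity on $[1-L,L-1]$ and constant near $\pm L$. On $K_L$, let $\rho_i^L$ be the probability density proportional to $\exp[-V_i(\vartheta(x_1),\dots,\vartheta(x_n))]$. Property (b) is clear. By dominated convergence, $\mu^L_i\to\mu_i$ in $W_2$ and $I^L(i)\to I(\mu_i)$.

Extend $\rho^L_i$ by reflections. The extension is smooth and $4L$-periodic, and (R1) provides $\varphi^L$. By uniqueness, $\nabla\varphi^L$ commutes with the reflections, and so does $X_t$. If $x'$ is the mirror image of $x$ in a face, then $(X_t(x)-X_t(x'))\cdot(x-x')\ge0$. Hence the diffeomorphism $X_t$ preserves both sides of each face, which gives (a).

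It follows that $(\mu_t^L)$ is the displacement interpolation between $\mu_0^L$ and $\mu^L_1$, so $\mu^L_t\to\mu_t$ weakly. If $\xi$ is supported in the interior of $K_L$, then $\int(2\nabla\cdot\xi-|\xi|^2)d\mu^L_t\le I^L(t)$. With \eqref{eq-dual}, this proves (c).
\end{proof}

\section{A two-time identity for the scores}\label{sec-identity}

Fix a smooth transport. All quantities are regarded as functions of the initial position $x$. We write $\E$ for the integral against $\rho_0\,dx$. In the periodic case it is taken over a period and normalized so that $\E1=1$. Set
\[
A=D^2\varphi,\qquad J_t=(1-t)\Id+tA,\qquad D_t=J_t^{-1}\nabla_x .
\]
Then $D_t(f\circ X_t)=(\nabla f)\circ X_t$. The score at time $t$, read along the trajectories, is
\begin{equation}\label{eq-score}
\sigma_t:=(\nabla\log\rho_t)\circ X_t=D_t(\log\rho_0-\log\det J_t),
\end{equation}
and we set $I(t)=\E|\sigma_t|^2$. For a vector field $U$, let $\dv_tU=D_t\cdot U+\sigma_t\cdot U$. Integration by parts in the variable $z=X_t(x)$ gives
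\begin{equation}\label{eq-ipp}
\E[\zeta\dv_tU]=-\E[D_t\zeta\cdot U],
\end{equation}
provided $\zeta$ has compact support or everything is periodic.

At a given point $x$, indices refer to an orthonormal basis of eigenvectors of $A$, with eigenvalues $\lambda_i$. This basis is never differentiated. We write $J_i(t)=1-t+t\lambda_i$ and
\[
\beta_i(t)=\frac{t\lambda_i}{J_i(t)},\qquad\alpha_i=1-\beta_i,\qquad c_{ijk}=\frac{\partial_{ijk}\varphi}{\sqrt{\lambda_i\lambda_j\lambda_k}} .
\]
Thus $|c|^2=\sum c_{ijk}^2=|D^3\varphi|_\varphi^2$. Each $\beta_i$ increases from $0$ to $1$, with
\begin{equation}\label{eq-beta}
\beta_i'=\frac{\lambda_i}{J_i^2}=\frac{\alpha_i\beta_i}{t(1-t)},\qquad
\delta_i:=\beta_i(t)-\beta_i(r)=\frac{(t-r)\lambda_i}{J_i(r)J_i(t)}.
\end{equation}
Finally, define
\[
\Gamma(r,t)=\frac13\sum_{i,j,k}c_{ijk}^2\,\delta_i\delta_j\delta_k .
\]
This is $(t-r)^3/3$ times the squared norm of $D^3\varphi$ in the metric $J_rJ_t$. In particular $\Gamma(r,t)/(t-r)^3$ is smooth in $(x,r,t)$.

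\begin{theorem}[Two-time identity]\label{thm-identity}
For a periodic smooth transport and all $r,t\in[0,1]$,
\begin{equation}\label{eq-identity}
\int_r^tI(s)\,ds=(t-r)\,\E[\sigma_r\cdot\sigma_t]+\E\,\Gamma(r,t).
\end{equation}
\end{theorem}

The theorem comes from a pointwise formula, which does not need periodicity.

\begin{lemma}\label{lem-pointwise}
Let $S=(A-\Id)J_t^{-1}$, $U=D_t\log\det(J_tJ_r^{-1})$ and $U'=(t-r)D_t\tr S$. Then
\[
\partial_t\big[(t-r)\,\sigma_r\cdot\sigma_t+\Gamma(r,t)\big]=|\sigma_t|^2+\dv_tU-\dv_rU'.
\]
\end{lemma}

\begin{proof}
Put $h=t-r$ and $\Lambda=J_rJ_t^{-1}=\Id-hS$. All these matrices are symmetric and commute. From \eqref{eq-score} we get
\[
\partial_t\sigma_t=-S\sigma_t-D_t\tr S,\qquad\Lambda\sigma_r=\sigma_t+U.
\]
Therefore
\begin{equation}\label{eq-step}
\partial_t[h\,\sigma_r\cdot\sigma_t]=\sigma_r\cdot(\Lambda\sigma_t-U')=|\sigma_t|^2+\sigma_t\cdot U-\sigma_r\cdot U'.
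\end{equation}
It remains to prove that $D_t\cdot U-D_r\cdot U'=\partial_t\Gamma(r,t)$.

Use the coordinate $z=X_t(x)$, in which $D_t=\nabla_z$ and $D_r=\Lambda^{-1}\nabla_z$. The symmetric matrix $S$ is the Jacobian matrix in $z$ of the velocity $\nabla\varphi(x)-x$. So it is a Hessian, and its $z$-derivatives $S_{ijk}$ and $S_{ijkl}$ are symmetric in all their indices. Write $\Lambda^{ij}$ for the entries of $\Lambda^{-1}$ and sum over repeated indices. Then $U_k=h\Lambda^{ij}S_{ijk}$ and $U'_k=hS_{iik}$, whence
\[
D_t\cdot U=h\Lambda^{ij}S_{ijkk}+h^2\Lambda^{ia}S_{abk}\Lambda^{bj}S_{ijk},\qquad D_r\cdot U'=h\Lambda^{kl}S_{iikl}.
\]
The terms containing $S_{ijkl}$ are equal. Since $dS=J_t^{-1}(dA)J_t^{-1}$, in the eigenbasis we have
\begin{equation}\label{eq-S}
S_{ijk}=\frac{\partial_{ijk}\varphi}{J_i(t)J_j(t)J_k(t)} .
\end{equation}
Using \eqref{eq-beta} and the symmetry of $c$, we conclude that
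\[
D_t\cdot U-D_r\cdot U'=h^2\sum_{i,j,k}S_{ijk}^2\frac{J_i(t)J_j(t)}{J_i(r)J_j(r)}=\sum_{i,j,k}c_{ijk}^2\,\delta_i\delta_j\beta_k'(t)=\partial_t\Gamma(r,t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-identity}]
Take expectations in Lemma~\ref{lem-pointwise}. Both divergences disappear by \eqref{eq-ipp}. Then integrate in time, starting from $r$.
\end{proof}

We need two consequences of \eqref{eq-identity}. To state them, introduce the weights
\[
w_{ijk}(t)=1-\alpha_i\alpha_j\alpha_k-\beta_i\beta_j\beta_k .
\]
This is the probability that three independent Bernoulli variables with parameters $\beta_i,\beta_j,\beta_k$ are not all equal. It is therefore at least $\alpha_i\beta_k+\alpha_k\beta_i$, and we have
\begin{equation}\label{eq-w}
w_{ijk}\ge\alpha_k\beta_k,\qquad w_{ijk}\ge|\beta_k-\beta_i|,\qquad w_{ijk}\ge\alpha_i\beta_j\beta_k+\beta_i\alpha_j\beta_k+\beta_i\beta_j\alpha_k .
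\end{equation}

\begin{corollary}\label{cor-identity}
For a periodic smooth transport, the function $q(t):=\frac13\E\sum c_{ijk}^2w_{ijk}(t)$ satisfies
\begin{equation}\label{eq-three}
q(t)=\E\big[\sigma_t\cdot(t\sigma_0+(1-t)\sigma_1)-\sigma_0\cdot\sigma_1\big].
\end{equation}
Moreover,
\begin{equation}\label{eq-second}
I''(t)=6\,\E|\partial_t\sigma_t|^2-4\,\E\sum_{i,j,k}c_{ijk}^2\,\beta_i'\beta_j'\beta_k' .
\end{equation}
\end{corollary}

\begin{proof}
We have $q(t)=\E[\Gamma(0,1)-\Gamma(0,t)-\Gamma(t,1)]$. So \eqref{eq-three} follows from \eqref{eq-identity} on $[0,1]$, $[0,t]$ and $[t,1]$. Next, divide \eqref{eq-identity} by $t-r$:
\[
\E[\sigma_r\cdot\sigma_t]=\int_0^1I\big(r+u(t-r)\big)du-(t-r)^2\,\E\frac{\Gamma(r,t)}{(t-r)^3}.
\]
Applying $\partial_r\partial_t$ at $r=t$ gives $\E|\partial_t\sigma_t|^2=\frac16I''(t)+\frac23\E\sum c_{ijk}^2\beta_i'\beta_j'\beta_k'$.
\end{proof}

\section{Fisher information along the displacement interpolation}\label{sec-fisher}

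\begin{theorem}[Control of the Fisher information by the endpoints]\label{thm-fisher}
Let $n\ge1$ and let $\mu_0,\mu_1\in\Pd$ have finite Fisher information. Their displacement interpolation satisfies, for all $0<t<1$,
\[
\sqrt{I(\mu_t)}\le 10\Big(\frac{\sqrt{I(\mu_0)}}{1-t}+\frac{\sqrt{I(\mu_1)}}{t}\Big).
\]
\end{theorem}

The idea of the proof is the following. The right side of \eqref{eq-three} is \emph{linear} in $\sigma_t$, so the third derivatives of $\varphi$ are controlled by $\sqrt{I(t)}$. By \eqref{eq-identity} and \eqref{eq-second}, they control $I(t)$ in turn.

\begin{proposition}\label{prop-periodic}
For a periodic smooth transport, $\sqrt{I(t)}\le10\,\omega(t)$ on $(0,1)$, where $\omega(t)=a/(1-t)+b/t$, $a=\sqrt{I(0)}$ and $b=\sqrt{I(1)}$.
\end{proposition}

\begin{proof}
If $a=b=0$, both densities are constant and $\nabla\varphi$ is the identity by (R1). Otherwise
\[
K:=\sup_{0<t<1}\frac{\sqrt{I(t)}}{\omega(t)}
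\]
is finite. Put $K'=K+1/4$. We have $sa+(1-s)b=s(1-s)\omega(s)$ and $4ab\le s(1-s)\omega(s)^2$. Hence \eqref{eq-three} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq-q}
q(s)\le K's(1-s)\,\omega(s)^2,\qquad0<s<1.
\end{equation}
By \eqref{eq-beta} and \eqref{eq-w},
\[
\partial_s(\beta_i\beta_j\beta_k)\le\frac{w_{ijk}}{s(1-s)},\qquad\beta_i'\beta_j'\beta_k'\le\frac{w_{ijk}}{16\,s^3(1-s)^3}.
\]
Together with \eqref{eq-q} and \eqref{eq-second}, this yields
\begin{equation}\label{eq-two-bounds}
\partial_s\E\,\Gamma(0,s)\le K'\omega(s)^2,\qquad I''(s)\ge-\frac{3K'\omega(s)^2}{4s^2(1-s)^2}.
\end{equation}

Fix $0<t\le1/2$. For $s\in[t/2,3t/2]$ we have $\omega(s)\le2\omega(t)$ and $s(1-s)\ge3t/8$. So $I''\ge-64K'\omega(t)^2/(3t^2)$ on this interval. A function $f$ with $f''\ge-B$ on $[t-h,t+h]$ exceeds its mean at the midpoint by at most $Bh^2/6$. With $h=t/2$, we obtain
\[
I(t)\le\frac1t\int_{t/2}^{3t/2}I(s)\,ds+\frac89K'\omega(t)^2 .
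\]
The integral is computed from \eqref{eq-identity} with $r=0$:
\[
\int_{t/2}^{3t/2}I(s)\,ds=\Big[s\,\E[\sigma_0\cdot\sigma_s]+\E\,\Gamma(0,s)\Big]_{s=t/2}^{s=3t/2}.
\]
Since $a\le\omega(t)$, we have $|\E[\sigma_0\cdot\sigma_s]|\le aK\omega(s)\le2K\omega(t)^2$. So the first term contributes at most $4Kt\,\omega(t)^2$. By \eqref{eq-two-bounds}, the second contributes at most $4K't\,\omega(t)^2$. Altogether,
\[
I(t)\le\Big(4K+\frac{44}9K'\Big)\omega(t)^2\le(9K+2)\,\omega(t)^2 .
\]
Exchanging the endpoints, that is replacing $\varphi$ by its Legendre transform, gives the same bound for $t\ge1/2$. Therefore $K^2\le9K+2$, and $K\le10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fisher}]
Suppose first that $\mu_0$ and $\mu_1$ are regular, and apply Proposition~\ref{prop-periodic} to the transports of Lemma~\ref{lem-approx}. By reflection invariance, $\E|\sigma_t|^2=I^L(t)$. The result follows from Lemma~\ref{lem-approx}(c).

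In general, let $\rho_i$ be the density of $\mu_i$. Fix $\eta\in C_c^\infty(\R^n)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. Normalize $\eta(x/k)^2\rho_i(x)dx$ to a probability measure and convolve it with $\gamma_{1/k}$. The resulting measure $\mu_i^k$ is regular, since its tails are Gaussian and its score grows at most linearly. Moreover $\mu_i^k\to\mu_i$ in $W_2$, and $\limsup I(\mu^k_i)\le I(\mu_i)$ because $\eta(\cdot/k)\sqrt{\rho_i}\to\sqrt{\rho_i}$ in $H^1$. We conclude by the weak convergence $\mu^k_t\to\mu_t$ and the lower semicontinuity of $I$.
\end{proof}

\begin{remarks}\
\begin{enumerate}[(1)]
\item By scaling, the theorem says that if the law of $(X,Y)$ is an optimal coupling, then
\[
\sqrt{I(X+Y)}\le10\big(\sqrt{I(X)}+\sqrt{I(Y)}\big).
\]
This is a counterpart of Stam's inequality \cite{Sta} for independent variables. Nothing of the kind holds for an arbitrary coupling, as $Y=-X$ shows.
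\item Unlike in Stam's inequality, both terms are needed. If $\mu_0$ is Gaussian and $\mu_1$ has two atoms, the density of $\mu_t$ jumps across a hyperplane, and $I(\mu_t)=\infty$.
\item We have not determined the best constant.
\end{enumerate}
\end{remarks}

\section{Rate of convergence of the entropic cost}\label{sec-rate}

The bound of Theorem~\ref{thm-fisher} on $I(\mu_t)$ is not integrable at the endpoints. We therefore use it on $[\tau,1-\tau]$ only, and let the noise act on the two remaining intervals.

\begin{theorem}[Dimension-free bound on the remainder]\label{thm-rate}
Let $\mu_0,\mu_1\in\Pd$ have finite Fisher information. Set $F=\sqrt{I(\mu_0)}+\sqrt{I(\mu_1)}$ and $W=W_2(\mu_0,\mu_1)$. For all $\eps>0$,
\[
0\le\D^\eps(\mu_0,\mu_1)\le13\,W^{1/2}(\eps F)^{3/2}+300\,(\eps F)^2.
\]
\end{theorem}

\begin{proof}
Call \emph{action} the time integral in \eqref{eq-bb}. Let $0<\tau\le1/2$ and $\nu_t=\mu_t*\gamma_{\eps\tau}$ for $\tau\le t\le1-\tau$. Theorem~\ref{thm-fisher} gives $I(\mu_t)\le100F^2/\min(t,1-t)^2$. Convolution decreases the Fisher information and, by Jensen's inequality, the kinetic energy. So the action of $(\nu_t)$ on $[\tau,1-\tau]$ is at most
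\[
(1-2\tau)\frac{W^2}2+\frac{25\,\eps^2F^2}\tau .
\]

By \eqref{eq-bb} and a change of time scale, the least action needed to join $\mu_0$ to $\nu_\tau$ during $[0,\tau]$ is
\[
\eps\inf_\pi H(\pi|R_{01}^{\eps\tau})-\frac\eps2\big[H(\mu_0)+H(\nu_\tau)\big].
\]
Choose the coupling $\pi(dxdy)=\mu_0(dx)\,(\delta_{X_\tau(x)}*\gamma_{\eps\tau})(dy)$, for which
\[
H(\pi|R^{\eps\tau}_{01})=H(\mu_0)+\frac{\tau W^2}{2\eps}.
\]
By \eqref{eq-hwi},
\[
H(\mu_0)-H(\nu_\tau)\le\tau W\sqrt{I(\mu_0)}+\frac{\eps\tau}2I(\mu_\tau)\le\tau W\sqrt{I(\mu_0)}+\frac{50\,\eps F^2}\tau .
\]
The least action on $[0,\tau]$ is thus at most
\[
\frac{\tau W^2}2+\frac{\eps\tau W}2\sqrt{I(\mu_0)}+\frac{25\,\eps^2F^2}\tau .
\]
The interval $[1-\tau,1]$ is treated symmetrically. Concatenating the three curves in \eqref{eq-bb}, we find
\[
\D^\eps(\mu_0,\mu_1)\le\frac{\eps\tau WF}2+\frac{75\,\eps^2F^2}\tau .
\]
If $W\ge600\,\eps F$, take $\tau=(150\,\eps F/W)^{1/2}$ to get the bound $\sqrt{150}\,W^{1/2}(\eps F)^{3/2}$. Otherwise take $\tau=1/2$ to get $300(\eps F)^2$.
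\end{proof}

In computations one uses the Sinkhorn divergence
\[
\mathcal S^\eps(\mu_0,\mu_1)=\A^\eps(\mu_0,\mu_1)-\tfrac12\A^\eps(\mu_0,\mu_0)-\tfrac12\A^\eps(\mu_1,\mu_1),
\]
in which the entropies cancel \cite{CRLVP}. Since $0\le\D^\eps(\mu,\mu)\le\eps^2I(\mu)/8$ by \eqref{eq-basic}, we obtain the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm-rate},
\[
\big|\mathcal S^\eps(\mu_0,\mu_1)-\tfrac12W^2\big|\le13\,W^{1/2}(\eps F)^{3/2}+300\,(\eps F)^2.
\]
\end{corollary}

\section{Second order expansion of the entropic cost}\label{sec-second}

\begin{theorem}[Second order expansion]\label{thm-second}
Let $\mu_0=e^{-V_0}dx$ and $\mu_1=e^{-V_1}dx$ be regular.
\begin{enumerate}[(a)]
\item The integral $\J=\int_0^1I(\mu_t)dt$ is finite.
\item The function $|D^3\varphi|^2_\varphi$ is $\mu_0$-integrable, and
\[
\J=\int\nabla V_0\cdot\nabla V_1(\nabla\varphi)\,d\mu_0+\frac13\int|D^3\varphi|^2_\varphi\,d\mu_0 .
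\]
\item As $\eps\to0$,
\[
\A^\eps(\mu_0,\mu_1)=\frac12W_2^2(\mu_0,\mu_1)+\frac\eps2\big[H(\mu_0)+H(\mu_1)\big]+\frac{\eps^2}8\J+o(\eps^2).
\]
Moreover, the densities $\rho_t^\eps$ of the entropic interpolation satisfy $\sqrt{\rho^\eps}\to\sqrt\rho$ strongly in $L^2(0,1;H^1(\R^n))$, where $\rho_t$ is the density of $\mu_t$.
\end{enumerate}
\end{theorem}

The key point is an estimate of $\J$ that is only linear in $D^2\varphi$ and in its inverse. Such quantities can be bounded by one integration by parts.

\begin{lemma}\label{lem-linear}
For a periodic smooth transport,
\[
\int_0^1I(t)\,dt\le(6n+11)\,\mathcal K,\qquad\mathcal K:=\E\big[|\sigma_0|^2\tr A^{-1}+|\sigma_1|^2\tr A\big].
\]
\end{lemma}

\begin{proof}
Set $u_k=\sigma_{0,k}/\sqrt{\lambda_k}$ and $v_k=\sqrt{\lambda_k}\,\sigma_{1,k}$. Then $u\cdot v=\sigma_0\cdot\sigma_1$ and $\E[|u|^2+|v|^2]\le\mathcal K$. In the eigenbasis, \eqref{eq-score} reads
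\[
\sigma_{t,k}=\frac{\sqrt{\lambda_k}}{J_k}\Big(u_k-\sum_i\beta_ic_{iik}\Big).
\]
At $t=1$ this says $\sum_ic_{iik}=u_k-v_k$. Hence
\[
\sigma_{t,k}=\frac{\sqrt{\lambda_k}}{J_k}\Big(\alpha_ku_k+\beta_kv_k+\sum_i(\beta_k-\beta_i)c_{iik}\Big).
\]
We also have $\sqrt{\lambda_k}\,(t\sigma_{0,k}+(1-t)\sigma_{1,k})/J_k=\beta_ku_k+\alpha_kv_k$. So \eqref{eq-three} becomes
\[
q(t)=\E\sum_k\alpha_k\beta_k(u_k-v_k)^2+\E\sum_{i,k}(\beta_k-\beta_i)\,c_{iik}\,(\beta_ku_k+\alpha_kv_k).
\]
Use $|cg|\le c^2/6+3g^2/2$ in the last sum. Since $|\beta_k-\beta_i|\le w_{iik}$, the terms in $c_{iik}^2$ add up to at most $q(t)/2$. Thus
\begin{equation}\label{eq-absorb}
\frac{q(t)}2\le\E\sum_k\alpha_k\beta_k(u_k-v_k)^2+3\,\E\sum_{i,k}|\beta_k-\beta_i|\,(\beta_k^2u_k^2+\alpha_k^2v_k^2).
\end{equation}
We integrate this against $d\kappa/\kappa=dt/(t(1-t))$, where $\kappa=t/(1-t)$. By \eqref{eq-beta}, $\int\alpha_k\beta_k\,d\kappa/\kappa=1$. Since $\alpha_k=(1+\kappa\lambda_k)^{-1}$ and $|\beta_k-\beta_i|\le\kappa(\lambda_i+\lambda_k)$,
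\[
\int_0^\infty\alpha_k^2|\beta_k-\beta_i|\frac{d\kappa}\kappa\le1+\frac{\lambda_i}{\lambda_k}.
\]
In the same way, $|\beta_k-\beta_i|\le\kappa^{-1}(\lambda_i^{-1}+\lambda_k^{-1})$ gives $\int\beta_k^2|\beta_k-\beta_i|\,d\kappa/\kappa\le1+\lambda_k/\lambda_i$. The right side of \eqref{eq-absorb} therefore integrates to at most $2\mathcal K+3(n+1)\mathcal K$. As $w_{ijk}\ge\alpha_k\beta_k$,
\[
\frac13\E|c|^2\le\int_0^\infty q\,\frac{d\kappa}\kappa\le(6n+10)\,\mathcal K .
\]
Finally, \eqref{eq-identity} gives $\int_0^1I(t)dt=\E[u\cdot v]+\frac13\E|c|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-second}]
(a) Consider the transports of Lemma~\ref{lem-approx}. By Fatou's lemma and Lemma~\ref{lem-linear}, it is enough to bound $\mathcal K$ uniformly in $L$. By reflection invariance, $\mathcal K$ may be computed on $K_L$ with the measure $\mu_0^L$.

Let $Y=\nabla\varphi^L$ and $\xi(y)=(1+|y|^2)^my$. The matrix $D\xi(y)$ is symmetric and at least $(1+|y|^2)^m\Id$. Hence, on $K_L$,
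\[
|\sigma_1|^2\tr A\le C(1+|Y|^2)^m\tr A\le C\,\nabla\cdot(\xi\circ Y).
\]
The divergence theorem gives
\[
\int_{K_L}\nabla\cdot(\xi\circ Y)\,d\mu_0^L\le\sqrt{I^L(0)}\,\|\xi\|_{L^2(\mu_1^L)}+\sup_{K_L}|\xi|\int_{\partial K_L}\rho^L_0 .
\]
This is bounded in $L$ by Lemma~\ref{lem-approx}(b). The other term of $\mathcal K$ is bounded by exchanging the two marginals.

\smallskip
(b) By (R2), the optimal map defines a smooth transport on $\R^n$. Let $\eta$ be a cutoff function as in Section~\ref{sec-fisher}, and $\eta_R=\eta(\cdot/R)$. The quantity
\[
\E[\eta_R\tr A]=-\E[\nabla\varphi\cdot(\nabla\eta_R+\eta_R\sigma_0)]
\]
stays bounded as $R\to\infty$. So $\E\tr A<\infty$, and by symmetry $\E\tr A^{-1}<\infty$.

Set $\chi=\eta_R\cdot(\eta_R\circ\nabla\varphi)$ and $p_k=\partial_k\chi/\sqrt{\lambda_k}$. Then $|p|^2\le CR^{-2}(\tr A^{-1}+\tr A)$, so $\E|p|^2\to0$. Apply Lemma~\ref{lem-pointwise} with $r=0$. By \eqref{eq-beta} and \eqref{eq-S},
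\[
U_k=\frac{\sqrt{\lambda_k}}{J_k}\sum_i\beta_ic_{iik},\qquad U'_k=\frac{t\sqrt{\lambda_k}}{J_k}\sum_i\beta_i'c_{iik}.
\]
Therefore
\[
D_t(\chi^2)\cdot U-D_0(\chi^2)\cdot U'=2\chi\sum_{i,k}(\beta_i\beta_k'-\beta_i'\beta_k)\,c_{iik}\,p_k,
\]
and the time integral of $\beta_i\beta_k'-\beta_i'\beta_k$ lies in $[-1,1]$. Multiply the formula of Lemma~\ref{lem-pointwise} by $\chi^2$, integrate, and use \eqref{eq-ipp}:
\[
\Big|\E\Big[\chi^2\Big(\sigma_0\cdot\sigma_1+\frac{|c|^2}3-\int_0^1|\sigma_t|^2dt\Big)\Big]\Big|\le2\sqrt n\,\big(\E[\chi^2|c|^2]\big)^{1/2}\big(\E|p|^2\big)^{1/2}.
\]
By (a), this shows first that $\E[\chi^2|c|^2]$ is bounded in $R$, so that $\E|c|^2<\infty$. The formula then follows by letting $R\to\infty$.

\smallskip
(c) We argue as in \cite{CT,CRLVP}. Write $W=W_2(\mu_0,\mu_1)$, and let $k_\eps\ge W^2$ be twice the kinetic part of the action of $(\mu_t^\eps)$. By \eqref{eq-bb} and \eqref{eq-basic},
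\begin{equation}\label{eq-squeeze}
\frac{k_\eps-W^2}2+\frac{\eps^2}8\int_0^1I(\mu_t^\eps)\,dt=\D^\eps(\mu_0,\mu_1)\le\frac{\eps^2}8\J .
\end{equation}
Hence $k_\eps\to W^2$. For $0<t<1$ we have
\[
\frac{W_2^2(\mu_0,\mu^\eps_t)}t+\frac{W_2^2(\mu^\eps_t,\mu_1)}{1-t}\le k_\eps .
\]
So $(\mu_t^\eps)_\eps$ is tight, and each weak limit point lies at time $t$ on a geodesic from $\mu_0$ to $\mu_1$. By uniqueness, $\mu^\eps_t\to\mu_t$ weakly. Fatou's lemma gives $\liminf\int I(\mu_t^\eps)dt\ge\J$. With \eqref{eq-squeeze}, this proves the expansion and the convergence $\int I(\mu^\eps_t)dt\to\J$.

For any density $f$ we have $\|f-f*\gamma_h\|_{L^1}\le\sqrt{nhI(f)}$. For fixed $h$ and $t$, $\rho_t^\eps*\gamma_h\to\rho_t*\gamma_h$ in $L^1$. It follows that $\rho^\eps\to\rho$ in $L^1((0,1)\times\R^n)$, and thus $\sqrt{\rho^\eps}\to\sqrt\rho$ in $L^2((0,1)\times\R^n)$. The norms in $L^2(0,1;H^1)$ converge as well, so the convergence is strong in that space.
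\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Gaussian measures and mixtures}
Let $\mu_i$ be Gaussian with covariance $\Sigma_i$. The matrix $A$ is constant and solves $A\Sigma_0A=\Sigma_1$, and $D^3\varphi=0$. Formula \eqref{eq-J} gives
\[
\J=\tr(\Sigma_1^{-1}A)=\tr\big(\Sigma_0^{1/2}\Sigma_1\Sigma_0^{1/2}\big)^{-1/2}.
\]
Finite mixtures of nondegenerate Gaussian measures are regular, and so are the measures $e^{-V}dx$ with $V$ a polynomial such that $V\ge c|x|^2-C$, $c>0$. Theorem~\ref{thm-second} applies to any two of them, although the optimal map is not explicit in general.

If $\mu_0$ is Gaussian and $\sqrt{\rho_1}$ is a sum of two smooth bumps with disjoint compact supports, then $\nabla\varphi$ is discontinuous. Theorems~\ref{thm-fisher} and~\ref{thm-rate} still apply. Densities with jumps have infinite Fisher information and are not covered by our results.

\subsection{Optimality of the exponents}

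\begin{proposition}
There are constants $c,C>0$ with the following property. For every large integer $N$ there exist $\mu_0,\mu_1\in\mathcal P_2(\R)$ such that $I(\mu_0)$, $I(\mu_1)$ and $W_2(\mu_0,\mu_1)$ are at most $C$, while
\[
I(\mu_\tau)\ge c\,\tau^{-2}\quad\text{for }\tau=N^{-2},\qquad\D^\eps(\mu_0,\mu_1)\ge c\,\eps^{3/2}\quad\text{for }\eps=N^{-4}.
\]
\end{proposition}

\begin{proof}
Describe a measure on $\R$ with finite Fisher information by its quantile function $Q$ on $(0,1)$, and set $p=\rho\circ Q$. Then $p\in H^1(0,1)$ and $I=\int_0^1p'(u)^2du$. Moreover $Q'=1/p$ on $\{p>0\}$, and $Q(u')-Q(u)\ge\int_u^{u'}1/p$ in general. The map $\mu\mapsto Q$ is an isometry from $W_2$ into $L^2(0,1)$, and $Q_t=(1-t)Q_0+tQ_1$.

Let $\ell=N^{-3}$ and $\mathsf U=[1/2,1/2+\tau]$. This interval is the union of $N$ cells of length $\ell$. Define $p_0(u)=\min(u,1-u,1/8)^{2/3}$ and
\[
p_1(u)=\begin{cases}\tau\big/\big[2+\sin\big(2\pi(u-1/2)/\ell\big)\big],&u\in\mathsf U,\\[2pt]
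\min\big(p_0(u),\ \tau/2+\operatorname{dist}(u,\mathsf U)^{2/3}\big),&u\notin\mathsf U,\end{cases}
\]
and let $Q_i(u)=\int_0^u1/p_i$. The integrals $\int p_i'^2$ and $\int1/p_i$ are bounded in $N$, since $\tau^3/\ell^2=1$. This gives the upper bounds.

On $\mathsf U$ we have
\[
Q_t'(u)=4(1-t)+\frac t\tau\big[2+\sin\big(2\pi(u-1/2)/\ell\big)\big].
\]
For $\tau\le t\le2\tau$, this function lies in $[1,10]$ and oscillates in each cell with amplitude at least one. Hence $I(\mu_\tau)\ge cN/\ell=c\,\tau^{-2}$.

Now take any curve of finite action in \eqref{eq-bb}, described by $\tilde Q_t$ and $\tilde p_t$. Its endpoints are $Q_0$ and $Q_1$, and $Q_t$ is affine in $t$. So its kinetic part exceeds $W_2^2/2$ by at least
\[
\frac12\int_0^1\|\partial_t(\tilde Q_t-Q_t)\|_{L^2}^2\,dt\ge\frac18\int_0^1\|\tilde Q_t-Q_t\|_{L^2}^2\,\frac{dt}{t^2},
\]
where we used Hardy's inequality. Its action therefore exceeds $W_2^2/2$ by at least
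\begin{equation}\label{eq-cells}
\frac1{32}\int_\tau^{2\tau}\int_{\mathsf U}\Big[\tau^{-2}(\tilde Q_t-Q_t)^2+\eps^2\,\tilde p_t'^{\,2}\Big]du\,dt .
\end{equation}
On one cell, divide both $u$ and the quantile functions by $\ell$; this leaves the values of $\tilde p_t$ unchanged. Since $\tau^{-2}\ell^3=\eps^2/\ell=N^{-5}$, the integral over the cell becomes
\[
N^{-5}\int_0^1\big[(\hat Q-\hat Q_t)^2+\hat p'^{\,2}\big].
\]
Here $\hat Q_t$ is $10$-Lipschitz, and its $L^2$ distance to the affine functions is bounded below.

We claim that the last integral is bounded below by a positive constant. Otherwise it tends to zero along some sequence. The oscillation of $\hat p$ then tends to zero, and along a subsequence $\hat p$ converges uniformly to a constant in $[0,\infty]$. If this constant is positive, $\hat Q$ is asymptotically affine. If it is zero, all the difference quotients of $\hat Q$ tend to infinity uniformly. In both cases $\hat Q-\hat Q_t$ cannot tend to zero in $L^2$, a contradiction.

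Summing over the $N$ cells and integrating in time, we see that \eqref{eq-cells} is at least $c\,\tau N\cdot N^{-5}=c\,N^{-6}=c\,\eps^{3/2}$.
\end{proof}

\begin{thebibliography}{CRLVP20}

\bibitem[ADPZ11]{ADPZ}
S.~Adams, N.~Dirr, M.~A. Peletier, and J.~Zimmer.
From a large-deviations principle to the Wasserstein gradient flow: a new micro-macro passage.
{\em Comm. Math. Phys.}, 307:791--815, 2011.

\bibitem[AGS08]{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savaré.
{\em Gradient flows in metric spaces and in the space of probability measures}.
Birkhäuser, second edition, 2008.

\bibitem[BM20]{BM}
A.~Baradat and L.~Monsaingeon.
Small noise limit and convexity for generalized incompressible flows, Schrödinger problems, and optimal transport.
{\em Arch. Ration. Mech. Anal.}, 235:1357--1403, 2020.

\bibitem[Caf92]{Caf}
L.~A. Caffarelli.
The regularity of mappings with a convex potential.
{\em J. Amer. Math. Soc.}, 5:99--104, 1992.

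\bibitem[Cal58]{Cal}
E.~Calabi.
Improper affine hyperspheres of convex type and a generalization of a theorem by K.~Jörgens.
{\em Michigan Math. J.}, 5:105--126, 1958.

\bibitem[CE99]{CE}
D.~Cordero-Erausquin.
Sur le transport de mesures périodiques.
{\em C. R. Acad. Sci. Paris Sér. I Math.}, 329:199--202, 1999.

\bibitem[CF19]{CF}
D.~Cordero-Erausquin and A.~Figalli.
Regularity of monotone transport maps between unbounded domains.
{\em Discrete Contin. Dyn. Syst.}, 39:7101--7112, 2019.

\bibitem[CGP16]{CGP}
Y.~Chen, T.~Georgiou, and M.~Pavon.
On the relation between optimal transport and Schrödinger bridges: a stochastic control viewpoint.
{\em J. Optim. Theory Appl.}, 169:671--691, 2016.

\bibitem[CPT23]{CPT}
G.~Carlier, P.~Pegon, and L.~Tamanini.
Convergence rate of general entropic optimal transport costs.
{\em Calc. Var. Partial Differential Equations}, 62, 2023.

\bibitem[CRLVP20]{CRLVP}
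L.~Chizat, P.~Roussillon, F.~Léger, F.-X. Vialard, and G.~Peyré.
Faster Wasserstein distance estimation with the Sinkhorn divergence.
In {\em Advances in Neural Information Processing Systems}, volume~33, 2020.

\bibitem[CS09]{CS}
J.~A. Carrillo and D.~Slep\v{c}ev.
Example of a displacement convex functional of first order.
{\em Calc. Var. Partial Differential Equations}, 36:547--564, 2009.

\bibitem[CT21]{CT}
G.~Conforti and L.~Tamanini.
A formula for the time derivative of the entropic cost and applications.
{\em J. Funct. Anal.}, 280:108964, 2021.

\bibitem[DLR13]{DLR}
M.~H. Duong, V.~Laschos, and M.~Renger.
Wasserstein gradient flows from large deviations of many-particle limits.
{\em ESAIM Control Optim. Calc. Var.}, 19:1166--1188, 2013.

\bibitem[EMR15]{EMR}
M.~Erbar, J.~Maas, and M.~Renger.
From large deviations to Wasserstein gradient flows in multiple dimensions.
{\em Electron. Commun. Probab.}, 20, 2015.

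\bibitem[GK26]{GK}
R.~S. Gvalani and L.~Koch.
Sparsity and uniform regularity for regularised optimal transport.
Preprint, arXiv:2601.05130.

\bibitem[GLR17]{GLR}
I.~Gentil, C.~Léonard, and L.~Ripani.
About the analogy between optimal transport and minimal entropy.
{\em Ann. Fac. Sci. Toulouse Math. (6)}, 26(3), 2017. arXiv:1510.08230.

\bibitem[Jha19]{Jha}
Y.~Jhaveri.
On the (in)stability of the identity map in optimal transportation.
{\em Calc. Var. Partial Differential Equations}, 58, 2019.

\bibitem[Kol13]{Kol}
A.~V. Kolesnikov.
On Sobolev regularity of mass transport and transportation inequalities.
{\em Theory Probab. Appl.}, 57:243--264, 2013.

\bibitem[MS25]{MS}
H.~Malamut and M.~Sylvestre.
Convergence rates of the regularized optimal transport: disentangling suboptimality and entropy.
{\em SIAM J. Math. Anal.}, 57, 2025.

\bibitem[NPPT26]{NPPT}
L.~Nenna, B.~Pass, P.~Pegon, and L.~Tocquec.
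First-order $\Gamma$-expansion for entropic optimal transport with non-degenerate costs.
Preprint, arXiv:2610.10257.

\bibitem[Pal24]{Pal}
S.~Pal.
On the difference between entropic cost and the optimal transport cost.
{\em Ann. Appl. Probab.}, 34, 2024.

\bibitem[Sta59]{Sta}
A.~J. Stam.
Some inequalities satisfied by the quantities of information of Fisher and Shannon.
{\em Information and Control}, 2:101--112, 1959.

\bibitem[Vil09]{Vil}
C.~Villani.
{\em Optimal transport, old and new}.
Springer, 2009.

\end{thebibliography}

\end{document}
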